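# Clearing a financial network by withdrawing a subsidy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanellopoulos, Kyropoulou and Zhou state that their fictitious-default algorithm computes the maximal proper clearing payments of a financial network, with priority-proportional payments and default costs, in polynomial time. The hard step is a piecewise-linear fixed-point problem. We give a short, complete proof. Give every firm the same large subsidy, and follow a solution while the subsidy is withdrawn. The solution can be made to move only downwards, so it passes each breakpoint at most once. While the subsidy is positive, it cannot touch any solution of the unsubsidised problem, so it ends at the greatest one. The only tool used is Gaussian elimination.

## 1. Introduction

### Previous results

Eisenberg and Noe [4] introduced the clearing problem for proportional payments and solved it with the fictitious-default algorithm. Rogers and Veraart [8] added default costs.

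Kanellopoulos, Kyropoulou and Zhou [5] extended the algorithm to priority-proportional payments. Their main clearing theorem (Theorem 3 of the arXiv version), on which their game-theoretic analysis rests, says that the algorithm computes the maximal proper clearing payments in polynomial time. Their proof uses Tarski's theorem and inductions over nested iterations. It solves the system in each round as the limit of an infinite iteration, and so does not establish the running time.

Two papers from 2026 point out this gap and close it.

* Csáji, Mateiu, Popa and Schlotter [2, Theorem 1] maintain a tentative default set and a tentative critical priority class for each firm. For each such choice they define an infinite sequence of payments and firm-specific subsidies, prove that it converges, and find its limit by linear programming. Their algorithm uses three linear programs and allows negative external assets.
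* Besting, Hoefer and Huth [1] give a polynomial-time implementation for nonnegative external assets. They extend it to all monotone piecewise-linear payment rules by transforming the network. Their main result is a strongly polynomial algorithm for the *least* clearing state. It uses strongly connected components, two kinds of linear programs and auxiliary banks.

### What is new

The contribution is a simpler proof of the theorem of [5] at full strength. It covers default costs, external assets of either sign, existence, properness and bit complexity.

The hard step is reduced to two observations:

1. A direction of descent is obtained by taking absolute values in any nonzero solution of one linear system. Singular matrices need no separate treatment.
2. If $F$ is monotone, $p\le F(p)$, $p\le x$ and $x=F(x)+s\mathbf 1$ with $s>0$, then $p$ is strictly below $x$ in every coordinate.

The proof uses no fixed-point theorem, infinite iteration, linear programming or network transformation. It gives a strongly polynomial bound. With the inequalities reversed, it also gives the least-state theorem of [1] (Section 5).

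Several ingredients are classical. The outer loop is that of [4, 8, 5]. Following a piecewise-linear equation from breakpoint to breakpoint goes back to Katzenelson [6], and is also used in [1]. An artificial variable multiplying the all-ones vector is Lemke's device [7]. The second observation is the usual first-contact argument for subsolutions and strict supersolutions.

## 2. The model and the theorem

Inequalities and absolute values of vectors and matrices are taken entrywise. We write $\mathbf 1$ for the all-ones vector. All data are rational.

There are $n$ firms. Firm $i$ has external assets $e_i$, of either sign, and owes a fixed amount $l_{ij}\ge0$ to firm $j$. Put $L_i=\sum_j l_{ij}$. Each firm divides its creditors into ranked classes. Let $k\le n^2$ be the total number of nonempty classes. The default-cost parameters are $\alpha,\beta\in[0,1]$.

Suppose firm $i$ receives a total of $t$ from the other firms. If $e_i+t\ge L_i$, it pays in full. Otherwise it defaults and distributes $\alpha e_i+\beta t$ class by class, proportionally within each class. It then pays creditor $j$

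$$
g_{ij}(t)=\min\Big\{l_{ij},\ \max\Big\{0,\ (\alpha e_i+\beta t-H_{ij})\frac{l_{ij}}{C_{ij}}\Big\}\Big\}.
$$

Here $C_{ij}$ is the debt of $i$ to the class containing $j$, and $H_{ij}$ is its debt to all higher classes. If $l_{ij}=0$, put $g_{ij}=0$. Thus $\sum_j g_{ij}(t)$ is $\alpha e_i+\beta t$ truncated to $[0,L_i]$.

For a vector $x$ of receipts and a set $D$ of firms treated as defaulting, define

$$
P_D(x)_{ij}=\begin{cases}g_{ij}(x_i),& i\in D,\\ l_{ij},& i\notin D,\end{cases}
\qquad
F_D(x)_j=\sum_i P_D(x)_{ij},
\qquad
\Delta(x)=\{i: e_i+x_i<L_i\}.
$$

Both $P_D(x)$ and $F_D(x)$ are nondecreasing in $x$ and nonincreasing in $D$. The default set $\Delta(x)$ is nonincreasing in $x$.

A **clearing matrix** is a matrix $P_{\Delta(x)}(x)$ with $x=F_{\Delta(x)}(x)$. In words, each firm pays what the rule prescribes, given what it receives.

A firm is **funded** under a payment matrix if it can be reached from a firm with positive external assets along a path, possibly empty, of positive payments. The matrix is **proper** if only funded firms make positive payments. This is the condition enforced by the procedure PROPER of [5].

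In this notation, Algorithm 1 of [5] reads as follows.

> **Algorithm MCP.** Start with $D=\varnothing$.
>
> 1. Compute the greatest fixed point $x^D$ of $F_D$.
> 2. If $\Delta(x^D)\ne D$, replace $D$ by $\Delta(x^D)$ and go to line 1.
> 3. In $P_D(x^D)$, set the rows of unfunded firms to zero, and return the result.

Section 5 checks that line 1 selects the same solution as [5].

**Theorem 1.** *Algorithm MCP is well defined. It returns a proper clearing matrix that is entrywise at least every proper clearing matrix. It can be implemented with at most $(n+1)(n+k+1)$ Gaussian eliminations on $n\times(n+1)$ matrices. In total it uses $O(n^4(n+k))$ arithmetic operations, on numbers of polynomial bit length.*

## 3. Withdrawing a subsidy

**Lemma 2.** *Let $M\ge0$ be a square matrix with column sums at most $1$. If $z=Mz+\lambda\mathbf 1$ and $\lambda\ge0$, then $|z|=M|z|+\lambda\mathbf 1$.*

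*Proof.* The vector $w=M|z|+\lambda\mathbf 1-|z|$ is nonnegative by the triangle inequality. Also $w=(M-I)(|z|-z)$ and $|z|-z\ge0$, so the entries of $w$ have sum at most $0$. Hence $w=0$. ∎

**Proposition 3.** *Let $F(x)_j=\sum_i f_{ij}(x_i)$, where each $f_{ij}:\mathbb R\to\mathbb R$ is bounded, continuous, nondecreasing and piecewise linear, given by finitely many rational pieces. Suppose that for each $i$ the slopes of $\sum_j f_{ij}$ are at most $1$. Let $B_i$ be the set of breakpoints of $f_{i1},\dots,f_{in}$, and let $K=\sum_i|B_i|$.*

*Then $F$ has a fixed point $x^*$ such that*

$$p\le F(p)\quad\Longrightarrow\quad p\le x^*.$$

*It can be computed with at most $K+1$ Gaussian eliminations, on numbers of polynomial bit length.*

*Proof.* We move a pair $(x,s)$ continuously, maintaining

$$
x=F(x)+s\mathbf 1,\qquad s\ge0, \tag{1}
$$

and stop as soon as the subsidy $s$ is zero.

**Start.** Each $f_{ij}$ is bounded, so it is constant beyond its last breakpoint. Let $u$ be the value of $F$ beyond all breakpoints. Then $F\le u$ everywhere. Choose $s>0$ so that $x=u+s\mathbf 1$ lies beyond all breakpoints. This pair satisfies (1).

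**Step.** Let $b_i$ be the largest point of $B_i$ strictly below $x_i$, or $-\infty$ if there is none. Let $M_{ji}$ be the slope of $f_{ij}$ between $b_i$ and $x_i$. The matrix $M$ is nonnegative, has column sums at most $1$, and satisfies

$$F(y)=F(x)-M(x-y)\qquad\text{for } b\le y\le x .$$

The homogeneous system $z=Mz+\lambda\mathbf 1$ has $n$ equations in $n+1$ unknowns. Take a nonzero solution $(z,\lambda)$, with its sign chosen so that $\lambda\ge0$. Necessarily $z\neq0$. Put $d=|z|$. Lemma 2 gives $d=Md+\lambda\mathbf 1$. Therefore the pair

$$(x-td,\ s-t\lambda),\qquad t\ge 0,$$

satisfies (1) as long as $x-td\ge b$ and $s-t\lambda\ge0$.

Increase $t$ from $0$ until one of these constraints becomes tight. This must happen, because $d$ has a positive entry and the solutions of (1) are bounded below. Take the resulting pair as the new $(x,s)$, and repeat if $s>0$.

**Termination.** Every step except the last brings some $x_i$ down to a point of $B_i$ that was strictly below it. Since $x$ never increases, there are at most $K+1$ steps. At the end $s=0$, so the final point $x^*$ is a fixed point.

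**Maximality.** Let $p\le F(p)$. Then $p\le u$, so initially $p_i<x_i$ for every $i$. Suppose that $p\le x^*$ fails. Then there is a first moment, strictly before the end, at which $x_i=p_i$ for some $i$. At that moment $p\le x$ and $s>0$, so

$$p_i\le F(p)_i\le F(x)_i=x_i-s<x_i,$$

a contradiction.

**Bit length.** The entries of $M$ are slopes from the input. Gaussian elimination therefore finds $(d,\lambda)$, scaled to be integral, with bit length polynomial in the input size [3]. Let $q$ be a common denominator of $s$, the entries of $x$ and all breakpoints. The step length is $(x_i-b_i)/d_i$ for some $i$, or $s/\lambda$. So $qd_i$ or $q\lambda$ is a common denominator after the step. Each step thus adds polynomially many bits to $q$. The values themselves stay bounded: $x$ and $s$ never increase, and (1) bounds them below. ∎

## 4. Proof of Theorem 1

Proposition 3 applies to each $F_D$. Indeed, the total payment of a firm has slope $0$ or $\beta$. Its breakpoints occur only where $\alpha e_i+\beta t$ crosses a class boundary, so $K\le n+k$. Hence $x^D$ exists, and line 1 takes at most $n+k+1$ eliminations.

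If $y=F_E(y)$ and $D\subseteq E$, then $y\le F_D(y)$. Proposition 3 therefore gives

$$
y=F_E(y),\ \ D\subseteq E\quad\Longrightarrow\quad y\le x^D\ \text{ and }\ \Delta(x^D)\subseteq\Delta(y). \tag{2}
$$

**The loop stops.** Taking $y=x^E$ in (2) shows that the map $D\mapsto\Delta(x^D)$ preserves inclusion. Its iterates from $\varnothing$ thus form an increasing chain, and line 1 runs at most $n+1$ times. Each step of Proposition 3 costs $O(n^3)$ operations here, and line 3 is a graph search. This gives the stated bounds.

**The loop finds the greatest clearing matrix.** At the end $D=\Delta(x^D)$, so $P=P_D(x^D)$ is a clearing matrix. Let $y$ be the receipts of any clearing matrix. By (2) with $E=\Delta(y)$, the inclusion $D\subseteq\Delta(y)$, which holds initially, is preserved by every round. At the end, (2) gives $y\le x^D$, and so $P_{\Delta(y)}(y)\le P$.

**Line 3 finds the greatest proper one.** Let $U$ be the set of firms unfunded under $P$, and let $P'$ be the output. Each $i\in U$ has $e_i\le0$. Whether it is solvent or not, the rule therefore makes it pay at most what it receives. No payment enters $U$ from outside, so summing over $U$ shows that no payment leaves $U$ either.

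Under $P'$, funded firms thus receive and pay exactly what they did under $P$. Firms in $U$ receive nothing and, as the rule requires, pay nothing. So $P'$ is a clearing matrix. It is proper, because the paths to funded firms pass only through funded firms.

Finally, let $Q$ be any proper clearing matrix. Since $Q\le P$, every firm in $U$ is also unfunded under $Q$. Its row in $Q$ is therefore zero, and $Q\le P'$. ∎

## 5. Remarks

Nothing in this section is needed for the proof above.

### Agreement with the original algorithm

The system solved in a round can have several solutions. When the default set grows from $D$ to $E$, the proof in [5] selects the limit of the iteration started from the previous round's payments. In our notation, it iterates $F_E$ from $x^D$. This sequence decreases, because $F_E(x^D)\le x^D$. It stays above $x^E$, by (2) and monotonicity. Its limit is a fixed point of $F_E$, and so equals $x^E$.

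For $i\in D$ with $e_i\ge0$, the inclusion $D\subseteq\Delta(x^D)$ gives $0\le\alpha e_i+\beta x^D_i<L_i$. The truncation of the total payment is then inactive, and line 1 solves exactly the equation written in [5].

For $e_i<0$, truncation is needed to keep payments nonnegative, and our definition is the one in [2]. One may instead leave negative assets undiscounted, replacing $\alpha e_i$ by $e_i$ when $e_i<0$. The proof is unchanged.

### An example

Let $\alpha=\beta=1$, let all external assets be zero, and let $T$ be a positive integer. Firms 1 and 2 each owe $1$ to firm 3 with high priority, and $T$ to each other with low priority. Both default.

Plain iteration lowers their receipts through $T,T-1,\dots,0$, which takes time exponential in the input length. Our path, started at $s=2$, has three steps:

$$
(x_1,x_2;s):\quad (T+2,T+2;2)\to(T+1,T+1;1)\to(1,1;1)\to(0,0;0).
$$

In the middle step $I-M$ is singular and $\lambda=0$.

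### Other payment rules and the least clearing matrix

The following recovers both extremal clearing theorems of [1], without a sign restriction on external assets.

**Corollary 4.** *Let the default payments $g_{ij}:\mathbb R\to[0,l_{ij}]$ be any continuous, nondecreasing functions given by finitely many rational linear pieces, with the slopes of each $\sum_jg_{ij}$ at most $1$. This includes firm-dependent default costs. Then the greatest and least clearing matrices exist and can be computed in strongly polynomial time.*

*Proof.* Apart from counting breakpoints, the analysis of lines 1–2 used only these properties. This gives the greatest clearing matrix.

For the least, apply Proposition 3 to $x\mapsto-F_D(-x)$. It yields a fixed point $x_D$ of $F_D$ that lies below every $p$ with $p\ge F_D(p)$. So (2) holds for $x_D$ with all inequalities and inclusions reversed.

Run lines 1–2 with $x_D$ in place of $x^D$, starting from the set of all firms. The sets $D$ now decrease, so the loop stops after at most $n+1$ rounds at a clearing matrix $P_D(x_D)$. For the receipts $y$ of any clearing matrix, $D\supseteq\Delta(y)$ and $x_D\le y$ hold throughout. Hence $P_D(x_D)\le P_{\Delta(y)}(y)$. ∎
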